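# The Kodaira dimension of $\mathcal A_6$ from an Abel–Prym curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wang's theorem that Siegel modular forms of genus six have slope at least $7$, with equality only for powers of one form of weight $14$. It follows that $\mathcal A_6$ has Kodaira dimension zero. Wang's computer calculation and polar intersection theory are replaced by the semistability of a rank three bundle on a curve. The slope bound extends to vector-valued forms. We also recover numerical dimension zero.

## 1. Introduction

Write a point of the Siegel space $\mathfrak H_6$ as
$$\Omega=\begin{pmatrix}\tau&z\\{}^tz&\omega\end{pmatrix},\qquad \tau\in\mathfrak H_5,\quad z\in\mathbb C^5,\quad q=e^{2\pi i\omega}.$$
A nonzero modular form for $\mathrm{Sp}_{12}(\mathbb Z)$ has an expansion $G=\psi(\tau,z)q^b+O(q^{b+1})$ with $\psi\ne0$. We call $b$ its *order* and $\psi$ its *leading coefficient*. Let $M_k[b]$ be the space of scalar forms of weight $k$ and order at least $b$.

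The space $\mathcal A_g$ is unirational for $g\le5$, and of general type for $g\ge7$ by work of Tai, Freitag and Mumford. Dittmann, Salvati Manni and Scheithauer [DSS] constructed a genus six form $F$ of weight $14$ and order $2$, which gives $\kappa(\mathcal A_6)\ge0$. Wang [W, Theorems 1.1 and 1.2] then proved the following two theorems. Here $X$ is any smooth projective model of $\mathcal A_6$.

**Theorem A.** *A nonzero scalar form $G$ of genus six, weight $k$ and order $b>0$ satisfies $k\ge7b$. Equality holds if and only if $b$ is even and $G$ is a constant multiple of $F^{b/2}$. The canonical ring of $X$ is $\mathbb C[F]$, with $F$ in degree two. In particular $\kappa(\mathcal A_6)=0$.*

**Theorem B.** *Nakayama's numerical dimension $\nu_\sigma(K_X)$ is zero.*

Wang's is the only earlier proof I know. He bounds from below the multiplicity of $\psi$ along certain surfaces in an abelian fivefold, by computing the conormal bundle of the Prym locus along Nikulin pencils. His upper bound uses a computer calculation with a $791\times528$ matrix over $\mathbb F_{101}((t))$, followed by polar intersections along $27$ surfaces. His equality case also uses three theorems on modular forms of genus five.

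**What is new.** We keep Wang's lower bounds, with a shorter proof, and replace the rest of the proof of Theorem A.

* The upper bound becomes a degree count on one curve. The tetragonal construction shows that three of the surfaces cross at $30$ points of an Abel–Prym curve. The vanishing forced at these points gives the sharp bound.
* The equality case follows by applying the slope bound to a matrix of minors. No result on forms of genus five is needed.

For the second step we prove a stronger inequality. Let $\rho$ be an irreducible representation of $\mathrm{GL}_6$ with highest weight $k_1\ge\dots\ge k_6$, and put $|k|=\sum k_i$. A form of type $\rho$ satisfies $G(\gamma\Omega)=\rho(C\Omega+D)G(\Omega)$.

**Theorem C.** *A nonzero genus six form of type $\rho$ and order $b>0$ satisfies $2k_1+15|k|\ge644\,b$. In particular $k_1\ge7b$.*

Theorems A and C are proved in §§2–6. Theorem B is proved in §7, which reproduces one short argument of Wang on genus five forms. Like Wang, we take the existence of $F$ from [DSS]. We assume no result of [W], and we do not treat its further results on minimal models and automorphisms.

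## 2. Two estimates

A *presentation* of a principally polarized abelian fivefold $(A,\Theta)$ is a connected étale double cover $\pi:\tilde C\to C$ of a smooth genus six curve, with Prym variety $A$. The moduli space $\mathcal R_6$ of such covers is irreducible of dimension $15$ and dominates $\mathcal A_5$ [DS]. So a general $A$ has a finite nonempty set of presentations, and all of them are general in $\mathcal R_6$.

Given a presentation, let $\iota$ be its involution and $\eta$ its two-torsion line bundle, and put $\Lambda=K_C\otimes\eta$. Define
$$\sigma:\tilde C\times\tilde C\to A,\qquad \sigma(p,p')=[p+p'-\iota p-\iota p'],$$
and let $\Sigma$ be the image. The map $\sigma(\cdot,p')$ is the Abel–Prym map, and $\Sigma$ is the set of differences of points of the Abel–Prym curve. This curve has $\Theta$-degree $10$. Under the identification $T_0^*A=H^0(\Lambda)=:V$, its tangent vector at $p$ is evaluation at $\pi(p)$ [BL, Ch. 12].

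Let
$$W_b(m,j)\subset H^0(A,\mathcal O(2b\Theta))$$
be the space of sections with multiplicity at least $m$ at the origin and at least $j$ along the surface $\Sigma$ of *every* presentation. Put $A_\tau=\mathbb C^5/(\mathbb Z^5+\tau\mathbb Z^5)$.

**Proposition 1.** *Let $G$ be a nonzero form of type $\rho$ and order $b>0$. For general $\tau$, some coordinate of $\psi(\tau,\cdot)$, in a suitable basis, is a nonzero element of $W_b(m,j)$ on $A_\tau$, where*
$$m\ge12b-k_1,\qquad j\ge22b-\tfrac12|k|.$$

**Proposition 2.** *Let $A$ be general, let $j\ge0$, and suppose $W_b(m,j)\ne0$.*

*(a) We have $m+15j\le20b$.*

*(b) If equality holds and $j>0$, then $j\ge2$ and $\dim W_b(m,j)=1$.*

## 3. Proof of Theorems A and C from the two estimates

The propositions give
$$20b\ge(12b-k_1)+15\left(22b-\tfrac12|k|\right).$$
This is Theorem C, and it contains the inequality of Theorem A.

**We claim that $\dim M_{7b}[b]\le1$ for $b>0$.** Suppose $G_1,G_2$ are independent elements. Both have order exactly $b$, by the inequality. For general $\tau$ their leading coefficients lie in $W_b(5b,b)$, so they are proportional by Proposition 2(b). Hence, near a general point $(\tau,z)$ with $q=0$, the modular function $H=G_1/G_2$ has an expansion
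$$H=h(\tau)+h_n(\tau,z)q^n+O(q^{n+1}),\qquad n\ge1.$$
Let $\partial H$ be the symmetric matrix with entries $\frac{1+\delta_{il}}2\,\partial H/\partial\Omega_{il}$. We may take $h_n\ne0$. Otherwise $H=h(\tau)$, so the last row of $\partial H$ vanishes. Invariance under permutations of the coordinates would then make $H$ constant.

Let $r-1$ be the generic rank of the $5\times5$ matrix $\partial h$. Since
$$\partial H\equiv\begin{pmatrix}\partial h&0\\0&0\end{pmatrix}\pmod q,$$
every $r\times r$ minor of $\partial H$ is divisible by $q$. These minors are not all zero. Indeed, bordering a nonzero minor $\mu$ of $\partial h$ of size $r-1$ by the last row and column gives $2\pi i\,n\,\mu h_nq^n+O(q^{n+1})$. Here $\mu=1$ if $r=1$.

We have $(\partial H)(\gamma\Omega)=(C\Omega+D)\,\partial H(\Omega)\,{}^t(C\Omega+D)$. So the $r\times r$ minors of the holomorphic matrix $G_2^2\,\partial H$ form a nonzero modular form of type
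$$\textstyle\bigwedge^r\otimes\bigwedge^r\otimes\det^{14br}$$
and of order at least $2br+1$. (For related uses of determinants of derivatives, see [GIMS].) Every irreducible component has
$$k_1\le14br+2<7(2br+1).$$
This contradicts Theorem C and proves the claim.

Now let $G$ have weight $7b$ and order $b$. By the claim, $G^2$ is a constant multiple of $F^b$. If $b$ were odd, then $G/F^{(b-1)/2}$ would have holomorphic square, and so would be a holomorphic form of weight $7$ and order $1$. But $W_1(5,1)=0$ by Proposition 2(b). So $b$ is even and $G$ is a constant multiple of $F^{b/2}$. The converse is clear.

Finally, $H^0(X,nK_X)=M_{7n}[n]$. A pluricanonical form is $G\cdot(\bigwedge d\Omega_{il})^n$ with $G$ of weight $7n$, and regularity along $q=0$ means that $G$ has order at least $n$. Every such form extends to $X$ by Tai's theorem [T], [DSS, Proposition 5.1]. This proves Theorem A. ∎

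## 4. Proof of Proposition 1

The ideas of this section are Wang's [W, §3 and Lemma 4.2]. The simplification is to use the whole Taylor term of $G$, so that no conormal bundle or transversality statement is needed.

**A theta function.** Apply $\Omega\mapsto{}^tU\Omega U$ with $U=\left(\begin{smallmatrix}I&n\\0&1\end{smallmatrix}\right)$ and $n\in\mathbb Z^5$. This gives
$$\psi(\tau,z+\tau n)=e^{-2\pi ib({}^tn\tau n+2\,{}^tnz)}\rho(U^{-1})\psi(\tau,z).$$
Also $\psi$ is $\mathbb Z^5$-periodic in $z$. The operators $\rho(U^{-1})$ commute and are unipotent, so they are lower triangular in some basis. In that basis, the first coordinate of $\psi$ that is not identically zero is a section of $\mathcal O(2b\Theta)$ on each $A_\tau$. It remains to bound the multiplicities of $\psi$.

**The origin.** Let $G_m$ be the lowest nonzero term of the Taylor expansion of $G$ in $z$, of degree $m$. An element of $\mathrm{SL}_2(\mathbb Z)$ acting on $\omega$ sends $z$ to $z/(c\omega+d)$ and fixes $\tau$ modulo $z$. Its automorphy matrix is $\mathrm{diag}(1,\dots,1,c\omega+d)$ modulo $z$.

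So in a weight basis, each coefficient of $G_m$ is an elliptic modular form in $\omega$ of weight at most $m+k_1$ and order at least $b$. The valence formula gives $m+k_1\ge12b$.

**The Prym locus.** Let $j$ be the multiplicity of $G$ at the Prym variety of a general étale double cover of a genus seven curve. By semicontinuity, $G$ has multiplicity at least $j$ on the whole closure of the Prym locus.

By Farkas and Verra [FV, Theorem 0.2 and Proposition 1.4], the general such cover moves in a pencil of invariant curves on a K3 surface $S$ with a symplectic involution. The singular members are of two kinds.

* There are $44$ with two nodes exchanged by the involution. Their Prym varieties have torus rank one.
* There are $8$ with a node at a fixed point. Their Prym varieties are principally polarized abelian varieties [B77].

Let $\mathcal H$ be the class of these curves, and let $f$ be the projection to $\mathbb P^1$ of the total space of the pencil. Adjunction in $S\times\mathbb P^1$ gives an equivariant exact sequence
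$$0\to H^0(K_S)\otimes\mathcal O\to H^0(K_S+\mathcal H)\otimes\mathcal O(1)\to f_*\omega_f\to0.$$
The Hodge bundle $\mathbb E$ of the Prym family is the anti-invariant part of $f_*\omega_f$. The involution acts trivially on $H^0(K_S)$, so $\mathbb E\cong\mathcal O(1)^{6}$.

Along the pencil, all derivatives of $G$ of order less than $j$ vanish. The derivatives of order $j$ with respect to the $\Omega_{il}$ therefore form a nonzero section of
$$\mathrm{Sym}^j(\mathrm{Sym}^2\mathbb E)\otimes\rho(\mathbb E).$$
This bundle is a direct sum of copies of $\mathcal O(2j+|k|)$. At each of the $44$ degenerate points, the normalized differentials form a frame of $\mathbb E$, and $q$ vanishes. Every derivative of $G$ is divisible by $q^b$. Hence $2j+|k|\ge44b$.

**Passing to the boundary.** Take a presentation of $A_\tau$ and general points $p,p'\in\tilde C$. Glue $p$ to $\iota p'$ and $\iota p$ to $p'$, and smooth the resulting cover of a nodal genus seven curve.

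The Prym periods $(\tau_t,z_t,q_t)$ tend to $(\tau,z,0)$, where $z$ represents $\sigma(p,p')$. This is the standard description of the boundary of the Prym map; see [GSM]. To check the normalization, let $\beta$ be a path from $\iota p'$ to $p$, and let $\alpha$ be a small loop around $p$. Then $\alpha-\iota\alpha$ and $\beta-\iota\beta$ form a symplectic pair for half the intersection form. So $z$ is the vector of integrals over $\beta-\iota\beta$.

The function $G/q^b$ is holomorphic in $(\tau,z,q)$. By semicontinuity it has multiplicity at least $j$ at $(\tau,z,0)$. So does its restriction $\psi(\tau,\cdot)$ at $z$. ∎

## 5. A semistable bundle

Fix a general presentation. We use the classical description of a general genus six curve [ACGH, Ch. V], [SB].

The curve $C$ is a member of $|-2K_T|$ on the quintic del Pezzo surface $T=\overline M_{0,5}$. It has exactly five pencils $|D_1|,\dots,|D_5|$ of degree four. They are simply branched, and are cut out by the forgetful maps $f_i:T\to\overline M_{0,4}$. Fibres of different $f_i$ meet once. By Brill–Noether theory,

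$(*)$ a line bundle on $C$ with at least $2,3,4,5$ sections has degree at least $4,6,8,9$, respectively.

For a general point $o\in C$, let $D_i$ denote the member of the $i$th pencil through $o$.

**Lemma 3.** *We have $h^0(\Lambda-D_i)=1$. If $\alpha_i\in V$ is a nonzero section vanishing on $D_i$, then any four of $\alpha_1,\dots,\alpha_5$ are linearly independent.*

*Proof.* We check this on the union $C_0\in|-2K_T|$ of the ten lines $\ell_{ij}$ of $T$. In this proof $\{i,j,k,l,m\}=\{1,\dots,5\}$. The lines $\ell_{ij}$ and $\ell_{kl}$ meet in a node, written $ij|kl$. The boundary points of $\overline M_{0,4}$ are labelled in the same way.

Let $\eta$ be trivial on each line and glued by $-1$ at each node. A section of $\Lambda$ is then a collection of logarithmic differentials on the lines, with *equal* residues on the two branches of each node.

The map $f_m$ sends each of the four lines $\ell_{im}$ isomorphically to $\overline M_{0,4}$, and sends the node $im|jk$ to $jk|il$. Let $\theta$ be a logarithmic differential on $\overline M_{0,4}$ vanishing at a general point, with residues $\theta(jk|il)$. A section vanishing on the fibre over that point restricts to $c_i\theta$ on $\ell_{im}$.

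By the residue theorem on $\ell_{jk}$ and on $\ell_{il}$, its residue at $jk|il$ equals both $-(c_i+c_l)\theta(jk|il)$ and $-(c_j+c_k)\theta(jk|il)$. Hence all the $c_i$ are equal. So $h^0(\Lambda-D_m)=1$, and $\alpha_m$ has residues
$$\theta(jk|il)\ \text{ at }im|jk,\qquad -2\theta(jk|il)\ \text{ at }jk|il.$$
By continuity this formula holds for every fibre.

Take $o\in\ell_{12}$ general. Then $\alpha_3,\alpha_4,\alpha_5$ vanish identically on $\ell_{12}$, and $\alpha_1$ does not. For $\alpha_3$, the residues of $\theta$ at $12|45$, $14|25$, $15|24$ are $0,1,-1$. Applying the cycle $(345)$ gives $\alpha_4$ and $\alpha_5$. The residues of these three sections at the nodes $14|25$, $15|23$, $13|24$ form the invertible matrix
$$-\begin{pmatrix}2&1&1\\1&2&1\\1&1&2\end{pmatrix}.$$
So $\alpha_1,\alpha_3,\alpha_4,\alpha_5$ are independent. By $S_5$-symmetry, each set of four is independent for some $o$.

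These conditions are open, and $(C_0,\eta)$ deforms to smooth members of $|-2K_T|$. The lemma follows because $\mathcal R_6$ is irreducible. ∎

Since $o$ is general, $h^0(\Lambda-o-D_i)=0$, and the divisors $D_i-o$ consist of $15$ distinct points in all. Call these points *marked*.

The bundle $\Lambda(-o)$ has no base point. Indeed, a base point $p$ would make $\eta(o+p)$ effective by Riemann–Roch. Then $2o+2p$ would move in a pencil, although $o$ is not a ramification point of any $f_i|_C$. Put
$$V_o=H^0(\Lambda-o),\qquad M=\ker\bigl(V_o\otimes\mathcal O_C\to\Lambda(-o)\bigr).$$
Then $\dim V_o=4$, and $M$ has rank $3$ and degree $-9$. At a marked point $p\in D_i$ we have $\alpha_i\in M_p$.

**Lemma 4.** *Let $E\subset M$ be a subbundle of rank $e\in\{1,2\}$ and degree $-n$. Let $r$ be the total number of marked points $p\in D_i$ with $\alpha_i\in E_p$. Then $r<2n-e$.*

*Proof.* Let $U\subset V_o$ be the span of the fibres of $E$. Since $H^0(M)=0$, we have $\dim U>e$. If $\dim U\le3$, Lemma 3 gives $r\le3\dim U$.

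*Rank one.* The line bundle $E^\vee$ has at least $\dim U$ sections, so $(*)$ applies.

* If $\dim U=2$, then $n\ge4$ and $r\le6$.
* If $\dim U=3$, then $n\ge6$ and $r\le9$.
* If $\dim U=4$, then $n\ge8$, which suffices unless $r=15$. In that case the linear forms killing $\alpha_1$ give three sections of $E^\vee$ vanishing on $D_1-o$. So $n\ge9$.

*Rank two.* If $\dim U=3$, then $(U\otimes\mathcal O)/E$ is a line bundle of degree $n$ with three sections. So $n\ge6$ and $r\le9$.

If $\dim U=4$, it suffices to show $n\ge9$. Suppose $n\le8$, and put $R=(V_o\otimes\mathcal O)/E$. By $(*)$, the map $\bigwedge^2V_o\to H^0(\det R)$ has a kernel of dimension at least two. The kernel therefore contains a nonzero decomposable vector $v_1\wedge v_2$.

The sections $v_1,v_2$ generate a rank one subsheaf $R'\subset R$, which injects into $\Lambda(-o)$. It has two sections and $h^0(\Lambda-o-D_i)=0$ for all $i$, so $\deg R'\ge5$. The quotient of $R$ by the saturation of $R'$ is a globally generated line bundle of degree at most $3$. By $(*)$ it is trivial. This gives a nonzero linear form on $V_o$ killing $E$, contrary to $U=V_o$. ∎

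Lemma 4 says that a parabolic structure on $M$ is stable. Following Seshadri, we turn it into an ordinary bundle on a ramified cover.

Let $C'\to C$ be a double cover branched at the marked points and at $o$. Put $B=C'\times_C\tilde C$. Then $g:B\to C$ is a connected Galois cover of degree four. There are $30$ points of $B$ over the marked points, and we call them marked too. Define
$$N=\{\text{sections of }g^*M\text{ with value in }\mathbb C\alpha_i\text{ at each marked point over }D_i\}.$$
Its degree is $-36-2\cdot30=-96$, so its slope is $-32$.

Near a marked point over $D_i$, choose a frame $e_1,e_2,e_3$ of $M$ such that $e_3$ has value in $\mathbb C\alpha_i$ there. Choose a parameter $\epsilon$ on $B$ whose square is a parameter on $C$. Then
$$\mathbf x=\epsilon e_1,\qquad\mathbf y=\epsilon e_2,\qquad\mathbf w=e_3$$
is a frame of $N$. The stabilizer of the point acts on the fibre of $N$ with eigenspaces $\langle\mathbf w\rangle$ and $\langle\mathbf x,\mathbf y\rangle$. These subspaces are therefore canonical and compatible with the Galois action.

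We use three standard facts about bundles on complex curves; see [L, §6.4].

* **(S1)** Symmetric powers of a semistable bundle are semistable.
* **(S2)** A map between semistable bundles of the same slope has constant rank. Its kernel, image and cokernel are zero or semistable of that slope.
* **(S3)** A nonzero section of a semistable bundle of slope $\delta$ has at most $\delta$ zeros. In particular $\delta\ge0$.

**Lemma 5.** *The bundle $N$ is semistable. No subbundle of slope $-32$ has fibre $\langle\mathbf w\rangle$ at every marked point, or fibre $\langle\mathbf x,\mathbf y\rangle$ at every marked point.*

*Proof.* A proper nonzero Galois-invariant subbundle has the form $N\cap g^*E$, with $E$ as in Lemma 4. Its degree is
$$-4n-30e+2r<-32e.$$
The maximal destabilizing subbundle would be invariant, so $N$ is semistable.

Let $N'$ be a subbundle as in the statement, and let $\gamma$ be in the Galois group. The map $\gamma N'\to N/N'$ vanishes at the marked points, hence everywhere by (S2). So $N'$ is invariant, which contradicts the displayed inequality. ∎

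## 6. Proof of Proposition 2

### Three surfaces through each marked point

We use Donagi's tetragonal construction [D, §2.5], [B82], [BL, §12.8] in the following form.

> The effective divisors $\tilde D$ on $\tilde C$ with $\pi_*\tilde D\in|D_i|$ form two smooth connected curves. Two lifts of a reduced divisor lie on the same curve exactly when they share an even number of points. Each curve, with the involution $\iota$, is another presentation of $A$, and its Abel–Prym map is $\tilde D\mapsto[\tilde D-\tilde D_0]$.

The surfaces $\Sigma^+,\Sigma^-$ of these two presentations thus consist of the differences $[\tilde D-\tilde D']$ of divisors on the same curve.

Fix $\tilde o\in\tilde C$ over $o$, and let $p\in\tilde C$ lie over a marked point of $D_i$. Let $u$ be a coordinate on the pencil centred at $D_i$. Lift the four sheets to points $p_1(u),\dots,p_4(u)$ of $\tilde C$, with $p_1(0)=p$ and $p_2(0)=\tilde o$. Let $a_l(u)\in T_0A$ be the logarithm of $(1-\iota)[p_l(u)-p_l(0)]$.

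In linear coordinates centred at $\sigma(p,\tilde o)$, the surfaces $\Sigma$ and $\Sigma^\pm$ contain the branches
$$\sigma_0(u,v)=a_1(u)+a_2(v),$$
$$\sigma_\pm(u,v)=\tfrac12(a_1+a_2+a_3\pm a_4)(u)+\tfrac12(a_1+a_2-a_3\mp a_4)(v).$$
For $\sigma_+$, take $\tilde D=(p_1+p_2+p_3+p_4)(u)$ and $\tilde D'=(\iota p_1+\iota p_2+p_3+p_4)(v)$. For $\sigma_-$, replace $p_4$ by $\iota p_4$ in both.

The three branches agree along $u=v$. At the centre, their common curve has tangent vector $a_1'+a_2'$. Their derivatives in the direction $(1,-1)$ are
$$a_1'-a_2',\qquad a_3'+a_4',\qquad a_3'-a_4'.$$
The vectors $a_l'(0)$ are evaluation at the four points of $D_i$. By Lemma 3 they are independent, and they span $\ker\alpha_i$. Choose a vector $\mathbf n\notin\ker\alpha_i$. Then
$$(u,t,x,y,w)\mapsto\sigma_0(u+t,u-t)+\sigma_+(u+x,u-x)+\sigma_-(u+y,u-y)-2\sigma_0(u,u)+w\mathbf n$$
is a coordinate chart on $A$. The three branches have ideals
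$$(x,y,w),\qquad(t,y,w),\qquad(t,x,w).\tag{1}$$

The function $t$ is a parameter on the curve $\sigma(\cdot,\tilde o)$. Along this curve, away from $\pi^{-1}(o)$, the annihilator of the image of $d\sigma$ is $\pi^*M$. So $dx,dy,dw$ is a local frame of $\pi^*M$, and $dw$ has value in $\mathbb C\alpha_i$ at $p$. From now on we take
$$\epsilon^2=t,\qquad\mathbf x=\epsilon\,dx,\qquad\mathbf y=\epsilon\,dy,\qquad\mathbf w=dw.$$

### Admissible forms

Let $L$ be a line bundle on $B$. Call a section of $\mathrm{Sym}^jN\otimes L$ an *admissible form* if, at each marked point, the coefficient of $\mathbf x^a\mathbf y^c\mathbf w^d$ is divisible by $\epsilon^{|a-c|}$. Its *degree* is $j$, and its *slope* is $\delta=\deg L-32j$. The value of an admissible form at a marked point is a polynomial in $\mathbf{xy}$ and $\mathbf w$.

For $s\in W_b(m,j)$, let $P_s(p,p')$ be the Taylor term of degree $j$ of $s$ at $\sigma(p,p')$. It is a section of $\mathrm{Sym}^jV\otimes\sigma^*\mathcal O(2b\Theta)$, symmetric in $p$ and $p'$. It vanishes identically exactly when $s$ has multiplicity greater than $j$ along $\Sigma$.

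**Lemma 6.** *The section $P_s(\cdot,\tilde o)$ pulls back to an admissible form of degree $j$ and slope*
$$\delta=2(20b-m-15j),$$
*with $L$ independent of $s\in W_b(m,j)$.*

*Proof.* Since $s$ has multiplicity at least $j$ along $\Sigma$, the section takes values in $\mathrm{Sym}^j\pi^*M$ tensored with a line bundle of degree $20b$. It vanishes to order at least $m-j$ at $\iota\tilde o$, because $\sigma(\iota\tilde o,\tilde o)=0$. Twisting down by $(m-j)\iota\tilde o$ and pulling back to $B$ gives $\deg L=2(20b-m+j)$.

In the chart above, consider a monomial of $s$ that contributes to $P_s$. Up to a power of $u$, it is $t^nx^ay^cw^d$ with $a+c+d=j$. It lies in the $j$th power of each of the ideals (1). Thus $n+c+d\ge j$ and $n+a+d\ge j$, that is, $n\ge\max(a,c)$. Therefore
$$t^n\,dx^a\,dy^c\,dw^d=\epsilon^{2n-a-c}\,\mathbf x^a\mathbf y^c\mathbf w^d,\qquad 2n-a-c\ge|a-c|.\qquad∎$$

### Proof of (a)

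Let $0\ne s\in W_b(m,j)$. After increasing $j$, we may assume that $s$ has multiplicity exactly $j$ along the surface of some presentation. For that presentation and general $\tilde o$, the form of Lemma 6 is nonzero. Lemma 5, (S1) and (S3) give $\delta\ge0$. ∎

### Proof of (b)

Now $\delta=0$, so nonzero admissible forms vanish nowhere, by (S3).

Suppose $j=1$. By (a), a nonzero $s$ has $P_s\ne0$ for some presentation. The resulting form spans a line subbundle of $N$ of degree $-32$ with fibre $\langle\mathbf w\rangle$ at each marked point. This contradicts Lemma 5. So $j\ge2$.

Next we show that two admissible forms $P_1,P_2$ in the same bundle of slope zero are proportional. If not, their values at each marked point are linearly independent. Being homogeneous of the same degree, these values are algebraically independent. Consider the fibrewise Jacobian determinant
$$N\to\mathrm{Sym}^{2j-2}N\otimes\det N\otimes L^2,\qquad\lambda\mapsto\mathrm{Jac}(P_1,P_2,\lambda).$$
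Both bundles are semistable of slope $-32$. At a marked point, $dP_1\wedge dP_2=\Phi\,d(\mathbf{xy})\wedge d\mathbf w$ for a nonzero polynomial $\Phi$. So the map sends $\mathbf x,\mathbf y,\mathbf w$ to $\Phi\mathbf x,-\Phi\mathbf y,0$. By (S2), its kernel is a line subbundle of degree $-32$ with fibre $\langle\mathbf w\rangle$ at each marked point. This again contradicts Lemma 5.

Suppose finally that $s_1,s_2\in W_b(m,j)$ are independent, and fix any presentation. If $P_{s_2}\ne0$, we have just shown that $P_{s_1}(p,p')=c(p')P_{s_2}(p,p')$ for general $p'$. By symmetry $c$ is constant. So in every case, some nonzero combination $s_\Sigma$ of $s_1,s_2$ has multiplicity greater than $j$ along $\Sigma$.

If $A$ has $n$ presentations, the product of the $s_\Sigma$ is a nonzero element of $W_{nb}(nm,nj+1)$. This contradicts (a). ∎

The proofs of Theorems A and C are now complete.

## 7. Numerical dimension zero

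Let $\phi$ be the leading coefficient of $F$. On a general $A$ it lies in $W_2(10,2)$. By Proposition 2(a), it has multiplicity exactly two along some $\Sigma$. Since $\mathcal R_6$ is irreducible, this holds for every presentation of a general $A$. So for general $\tilde o$, it gives a nonzero admissible form $Q$ of degree two and slope zero.

**Lemma 7.** *Fix the presentation and $\tilde o$. There is $c_0>0$ such that every admissible form of degree $j$ and slope $\delta<c_0j$ is $Q$ times an admissible form. Consequently, the dimension of the space of admissible forms in $\mathrm{Sym}^jN\otimes L$ is bounded in terms of $\delta$ alone.*

*Proof.* View $Q$ as a map from a twist of $N^\vee$ to $N$. By (S2) it has constant rank. At marked points $Q$ is a combination of $\mathbf{xy}$ and $\mathbf w^2$. If its rank were one or two, its image would contradict Lemma 5. So $Q=0$ is a smooth conic bundle $Y\subset\mathrm{Proj}\,\mathrm{Sym}\,N$.

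Let $f$ be the fibre class of $Y$, and put $\xi=c_1(\mathcal O(1))+32f$. Semistability makes $\xi$ nef [L, §6.4]. Since $\deg N=-96$ and $Y$ has class $2\xi$, on $Y$ we have
$$\xi^2=0,\qquad\xi\cdot f=2,\qquad K_{Y/B}\equiv-\xi.$$
An admissible form not divisible by $Q$ cuts out a divisor of class $j\xi+\delta f$ on $Y$.

This divisor has multiplicity at least $j$ at the points $(\mathbf x:\mathbf y:\mathbf w)=(1:0:0)$ and $(0:1:0)$ of each marked fibre. Indeed, at the first point $\epsilon,\mathbf w$ are coordinates on $Y$, and $\mathbf y$ vanishes to order at least two because $Q$ is admissible. So $\epsilon^{|a-c|}\mathbf x^a\mathbf y^c\mathbf w^d$ has order at least $|a-c|+2c+d\ge j$. The second point is symmetric.

Suppose there are such forms with $\delta/j\to0$. On the blowup of these $60$ points, with exceptional curves $E_i$, the class $\xi-\sum E_i$ is then pseudoeffective. Both parts of its Zariski decomposition are orthogonal to $\xi$. By the Hodge index theorem, the nef part is a nonnegative multiple of $\xi$.

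The negative part therefore pushes forward to an effective $\mathbb Q$-divisor $\Gamma$ on $Y$ with $\Gamma\cdot\xi=0$, with $\Gamma\cdot f\le2$, and with multiplicity at least one at all $60$ points. So its support $\Gamma_0$ meets each marked fibre in exactly the two chosen points.

Every component of $\Gamma_0$ is orthogonal to $\xi$, hence numerically proportional to $\xi$. The ramification divisor of $\Gamma_0\to B$ thus has degree $(K_{Y/B}+\Gamma_0)\cdot\Gamma_0=0$. So $\Gamma_0$ is étale of degree two over $B$, and $\Gamma_0\equiv\xi$. It is therefore cut out by a section of $N\otimes L'$ with $\deg L'=32$. At each marked point this section is a nonzero multiple of $\mathbf w$, which contradicts Lemma 5. This proves divisibility by $Q$.

The quotient is admissible. Indeed, admissibility means nonnegativity for the two monomial valuations that give $(\epsilon,\mathbf x,\mathbf y,\mathbf w)$ the weights $(1,\pm1,\mp1,0)$, and both valuations take the value zero on $Q$.

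Repeated division reduces to degree $j\le\delta/c_0$ without changing $\delta$. There, (S3) bounds the dimension by $(\delta+1)\binom{j+2}2$. ∎

Fix an integer $\ell\ge0$, and put $W_b=W_b(5b-\ell,\,b-3\ell)$ for $b>3\ell$.

**Lemma 8.** *On a general $A$, we have $W_{b+2}=\phi\,W_b$ for all large $b$.*

*Proof.* Multiplication by $\phi$ embeds $W_b$ in $W_{b+2}$. So it suffices to bound $\dim W_b$.

Filter $W_b$ by the spaces $W_b(5b-\ell,j)$ with $j\ge b-3\ell$. They vanish for $j>b+\ell$, and the slopes in Lemma 6 are at most $92\ell$.

On each presentation fix $92\ell+1$ general points $\tilde o_i$. Suppose that $P_s(\cdot,\tilde o_i)=0$ for all $i$. By symmetry, $P_s(\cdot,\tilde o)$ then has more than $92\ell$ zeros for general $\tilde o$, so $P_s=0$ by (S3). Each graded piece therefore embeds in a sum of spaces of admissible forms, taken over a fixed finite set of curves. Lemma 7 bounds their dimensions. ∎

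The next lemma and its proof are Wang's [W, Proposition 6.2]. The proof uses three published results on scalar forms for $\mathrm{Sp}_{10}(\mathbb Z)$.

* Every effective divisor on $\mathcal A_5$ is the divisor of such a form [Fr, Satz 2].
* A nonzero form of weight $d$ and order $c$ has $d\ge\frac{54}7c$ [FGSV, Theorem 0.7].
* There is no nonzero cusp form of weight $8$ [PY].

**Lemma 9.** *The function $\phi$ does not vanish on $Z\times\mathbb C^5$ for any divisor $Z\subset\mathfrak H_5$.*

*Proof.* Use the theta decomposition [Z]
$$\phi=\sum_{\mu\in(\mathbb Z/4)^5}h_\mu(\tau)\sum_{r\equiv\mu\ (4)}e^{2\pi i({}^tr\tau r/8+{}^trz)}.$$
The vector $h$ is modular of weight $27/2$ for a metaplectic representation with finite image. By symmetry of the coordinates, $F$ has order two in $e^{2\pi i\tau_{55}}$. Choosing $r\equiv\mu$ with $|r_5|\le2$ shows that each $h_\mu$ has order at least $3/2$.

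If the lemma fails, all the $h_\mu$ are divisible by a scalar form $\chi$ of even weight $d>0$ and some order $c$. Take a general linear combination of the $h_\mu/\chi$, and multiply its translates under the finite image group. For some $n>0$, a power of this product is a nonzero scalar form of weight $n(27/2-d)$ and order at least $n(3/2-c)$. Hence
$$d\ge\tfrac{54}7c,\qquad\tfrac{27}2-d\ge\tfrac{54}7\max\left(0,\tfrac32-c\right).$$
The only solution is $(d,c)=(8,1)$, and there is no such cusp form. ∎

**Proof of Theorem B.** We conclude as in [W, §7], by showing that $\dim M_{7n+\ell}[n]$ is bounded in $n$.

By countability there is one $b_0$ such that Lemma 8 holds for all $b\ge b_0$ on a set of $\tau$ that is not of measure zero. Let $n\ge b_0$ and $0\ne G\in M_{7n+\ell}[n]$. By Theorem A, its order $b$ satisfies $n\le b\le n+\ell/7$. By Proposition 1, its leading coefficient $\psi$ lies in $W_b$.

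Choose $J$ with $b'=b-2J\in\{b_0,b_0+1\}$. By the choice of $b_0$, no polar component of $\psi/\phi^J$ dominates $\mathfrak H_5$. By Lemma 9 there is no other polar component. So $\psi/\phi^J$ is a holomorphic Jacobi form of index $b'$, with weight between $7b'$ and $7b'+\ell$. These forms lie in finitely many finite-dimensional spaces [Z], independent of $n$. Filtering by the order $b$ gives the required bound.

Let $H$ be an ample divisor on $X$. Pull it back to a smooth model $X'$ dominating a toroidal compactification. The Hodge class $\lambda$ is big on $X'$, so $\ell\lambda-H$ is effective for some sufficiently divisible $\ell$. Then
$$h^0(X,nK_X+H)\le h^0(X',nK_{X'}+\ell\lambda)\le\dim M_{7n+\ell}[n],$$
which is bounded in $n$. Since $2K_X$ is effective, this says that $\nu_\sigma(K_X)=0$. ∎
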